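\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\bg}{\bar\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\title{Layering Fields and Imaginary Gaussian Multiplicative Chaos:\\ Full Range and Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The layering field is the renormalized exponential $e^{i\beta N}$ of the signed number of loops that surround a point in a Brownian loop soup of intensity $\lambda$. Camia, Gandolfi, Peccati and Reddy proved that it converges to a tilted imaginary Gaussian multiplicative chaos when $\lambda\to\infty$ and $\lambda\beta^2\to\xi^2<5$. We prove convergence for all $\xi^2<10$, with no assumption on the regularity of the boundary. It holds in the Sobolev space $\HH^{-\alpha}$ exactly when $\alpha>\xi^2/10$, and in mean square under a suitable coupling. For $\xi^2\ge10$ the rescaled field converges to complex white noise. We also determine the speed of convergence. When the conformal dimensions are matched, the error has exact order $1/\lambda$ for smooth functionals, in total variation for finite dimensional distributions, and in a Wasserstein distance for the field itself. The results also cover the massive loop soup and the disk model.
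\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Give each loop of a Brownian loop soup \cite{LW} of intensity $\lambda$ an independent fair sign, and let $N(z)$ be the sum of the signs of the loops that surround $z$. Small loops make this sum diverge, but $e^{i\beta N}$ can be renormalized into a conformally covariant random generalized function, called the \emph{layering field}. Its correlation functions were studied by Camia, Gandolfi and Kleban \cite{CGK}, building on a model of Freivogel and Kleban \cite{FK} in which the loops are circles.

Camia, Gandolfi, Peccati and Reddy \cite{CGPR} constructed the field whenever its conformal dimension $\Delta$ is smaller than $1/2$. Their main result, \cite[Theorem 1.1]{CGPR}, identifies its high intensity limit as a tilted imaginary Gaussian multiplicative chaos (GMC), provided that $\Delta<1/4$. The convergence is in distribution in $\HH^{-\alpha}$, $\alpha>3/2$, for bounded $C^1$ domains, and in the sense of finite dimensional distributions otherwise. The proof uses a Wiener--It\^o chaos expansion and gives no rate. Two questions are left open in \cite[Sections 1.2 and 6]{CGPR}: whether the theorem holds for $1/4\le\Delta<1/2$, and whether it can be strengthened to convergence in mean square.

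In this article we answer both questions, describe what happens for $\Delta\ge1/2$, and find the order of the error. The starting point is that, at fixed conformal dimension, the average first order effect of a loop on the field does not depend on $\beta$. This is the only term that diverges when the cutoff is removed, and it cancels when one interpolates between two values of $\beta$. To pass from smooth functionals to total variation and Wasserstein distances, we show that the loops inside many small disks regularize the law of the field, uniformly as $\beta\to0$.

\subsection{Main results}

Let $D\subsetneq\C$ be any simply connected domain. Let $\mu$ be the Brownian loop measure $\mu^{loop}$, the massive loop measure $\mu^m$ with a bounded mass function, or the disk measure $\mu^{disk}$ (see Section \ref{s:loops}). Put $\kappa=1/5$ in the first two cases and $\kappa=\pi$ in the third. We write $\mu_D$ for the restriction of $\mu$ to loops in $D$, and $\bg$ for the hull of a loop $\gamma$.

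Let $N^\delta_\lambda(z)$ be the sum of the signs of the loops with $z\in\bg$ and $\diam\gamma>\delta$ in a soup of intensity $\lambda\mu_D$. Let $G^\delta(z)$ be the value on the same set of loops of a Gaussian white noise $G$ with control $\mu_D$. Define
\[
V^\delta_{\lambda,\beta}=\delta^{-2\Delta_{\lambda,\beta}}e^{i\beta N^\delta_\lambda},\qquad
W^\delta_\xi=\delta^{-2\Delta_\xi}e^{i\xi G^\delta},\qquad
\Delta_{\lambda,\beta}=\frac{\kappa\lambda}{2}(1-\cos\beta),\qquad \Delta_\xi=\frac{\kappa\xi^2}{4}.
\]
When the dimension is below $1/2$, the limits as $\delta\to0$ are the Poisson and Gaussian layering fields $V_{\lambda,\beta}$ and $W_\xi$ of \cite{CGPR}. As observed there,
\begin{equation}\label{e:tilt}
W_\xi=e^{-\xi^2\Theta/2}M_\xi,\qquad
\Theta(z)=\lim_{\delta\to0}\big(\mu_D(z\in\bg,\ \diam\gamma>\delta)+\kappa\log\delta\big),
\end{equation}
where $M_\xi$ is the imaginary GMC with parameter $\xi$ and covariance kernel $K(z,w)=\mu_D(z,w\in\bg)$.

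For a bounded domain $O$ with positive Dirichlet Laplacian $\mathcal L$, the space $\HH^{-\alpha}(O)$ is the completion of $L^2(O)$ for the norm $\|f\|_{-\alpha}=\|\mathcal L^{-\alpha/2}f\|_2$.

\begin{theorem}[Convergence in the full range]\label{t:main}
Let $0<\xi^2<2/\kappa$, that is, $\xi^2<10$ for the massless and massive loop soups and $\xi^2<2/\pi$ for the disk model. Let $O\subseteq D$ be any bounded simply connected domain, and let $\alpha>2\Delta_\xi$. As $\lambda\to\infty$ and $\beta\to0$ with $\lambda\beta^2\to\xi^2$, the field $V_{\lambda,\beta}$ converges in distribution to $W_\xi$ in $\HH^{-\alpha}(O)$. Moreover, the fields can be coupled so that
\[
\E\|V_{\lambda,\beta}-W_\xi\|_{-\alpha}^p\longrightarrow0\qquad\text{for every }1\le p<\infty.
\]
The condition on $\alpha$ is sharp: with positive probability, $W_\xi\notin\HH^{-2\Delta_\xi}(O)$.
\end{theorem}

To measure the error, we compare fields of the same conformal dimension.

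\begin{theorem}[Rate of convergence]\label{t:rate}
Fix $0<\xi^2<2/\kappa$ and set $\lambda=\xi^2/(2-2\cos\beta)$, so that $\Delta_{\lambda,\beta}=\Delta_\xi$ and $\beta^2\sim\xi^2/\lambda$. Write $V_\beta=V_{\lambda,\beta}$ and $W=W_\xi$. Each of the following holds for all sufficiently small $\beta>0$, with positive constants independent of $\beta$.
\begin{enumerate}
\item[(i)] Let $O$ and $\alpha$ be as in Theorem \ref{t:main}. For every $C^4$ function $F:\HH^{-\alpha}(O)\to\R$ with $\|F\|_*:=\max_{2\le k\le4}\sup\|F^{(k)}\|<\infty$,
\[
|\E F(V_\beta)-\E F(W)|\le C\beta^2\|F\|_* .
\]
There is also a coupling such that $\E\|V_\beta-W\|^p_{-\alpha}\le C_p\beta^c$ for all $1\le p<\infty$.
\item[(ii)] For continuous functions $\varphi_1,\dots,\varphi_n$ with compact support in $D$,
\[
d_{TV}\big((V_\beta(\varphi_j))_{j\le n},(W(\varphi_j))_{j\le n}\big)\le C\beta^2 .
\]
\item[(iii)] For every nonzero $\chi\in C_0^\infty(D)$,
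\[
c\beta^2\le\inf_{\text{couplings}}\E\|\chi V_\beta-\chi W\|_{H^{-9}(\R^2)}\le C\beta^2 .
\]
\item[(iv)] For every nonzero $\varphi\in C_0^\infty(D)$ with $\varphi\ge0$, there is $f\in C_0^\infty(\C)$, independent of $\beta$, such that $|\E f(V_\beta(\varphi))-\E f(W(\varphi))|\ge c\beta^2$. Hence the order $\beta^2$ in (i) and (ii) cannot be improved.
\end{enumerate}
\end{theorem}

The last result shows that the range of $\xi$ in Theorem \ref{t:main} is the largest possible.

\begin{theorem}[White noise from the threshold on]\label{t:noise}
Consider a sequence of parameters with $\beta\to0$, $\lambda\beta^2\to\xi^2\in[2/\kappa,\infty)$ and $\delta\to0$. The value $\delta=0$ is allowed whenever $\Delta_{\lambda,\beta}<1/2$. There are constants, given by \eqref{e:sigma} and satisfying
\[
\sigma^2\asymp\int_0^1(r\vee\delta)^{-4\Delta_{\lambda,\beta}}\,r\,dr\longrightarrow\infty,
\]
such that $V^\delta_{\lambda,\beta}/\sigma$ converges in the sense of finite dimensional distributions to a standard complex white noise on $D$.
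\end{theorem}

\begin{proof}[Location of the proofs]
Theorem \ref{t:main} and Theorem \ref{t:rate}(i) are proved in Section \ref{s:conv}, the rest of Theorem \ref{t:rate} in Section \ref{s:rate}, and Theorem \ref{t:noise} in Section \ref{s:noise}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item If $D$ is bounded, one may take $O=D$, however rough $\partial D$ is. If $D$ is unbounded, every compact subset lies in an admissible $O$, so Theorem \ref{t:main} gives convergence in local Sobolev spaces.
\item A coupling is needed to make sense of convergence in mean square, because the soup and $G$ are not given on a common probability space.
\item We do not claim that the index $9$ in Theorem \ref{t:rate}(iii) is optimal. For the coupling distance in stronger norms, or in mean square, we obtain a polynomial rate but not the exact exponent.
\end{enumerate}
\end{remark}

\subsection{Relations to the existing literature}

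\noindent\emph{Fields from loop soups.} The construction in negative Sobolev spaces used in \cite{CGPR} goes back to the work of van de Brug, Camia and Lis on winding fields \cite{BCL}. Maitra \cite{Mai} recently adapted the chaos expansion of \cite{CGPR} to the real field $e^{\beta N}$. We are not aware of an earlier result on the high intensity limit of the imaginary field for $\Delta\ge1/4$, or on its rate.

\medskip
\noindent\emph{Imaginary chaos.} Several of our ingredients have Gaussian precedents. Junnila, Saksman and Webb \cite{JSW} bound moments by combining an Onsager inequality with a sum over nearest neighbor graphs, a method going back to Gunson and Panta \cite{GP}. We use it in Section \ref{s:class}. The regularity of imaginary chaos was found in \cite{JSW}, and the endpoint case for the free field in \cite{ABJJ}. White noise limits of Gaussian chaos appear in \cite{LRV,JSW,Lac}, and Theorem \ref{t:noise} is their counterpart for the joint limit. Aru, Jego and Junnila \cite{AJJ} used Malliavin calculus to show that imaginary chaos has a smooth density. Section \ref{s:smooth} gives the estimate that we need on the Poisson side by a different argument.

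\medskip
\noindent\emph{Invariance principles.} Couplings between Gaussian and non-Gaussian real chaos built from random Fourier series were obtained in \cite{KK,BG}. Our interpolation is a Poisson form of Lindeberg's replacement method.

\bigskip
\noindent\textbf{Notation.} We write $B(x,r)$ for an open disk, $|A|$ for the area of a set, and $d_z=\min(1,\dist(z,\partial D))$. The $L^p$ norm of a random variable is $\|\cdot\|_{L^p}$, and that of a function on the plane is $\|\cdot\|_p$. Derivatives on complex spaces are taken in the real sense. The constants $c,C>0$ may change from line to line.

\bigskip
\noindent\textbf{Organization of the paper.} Section \ref{s:loops} collects facts about loop measures. Section \ref{s:class} introduces a class of fields that is closed under interpolation and bounds their moments. Section \ref{s:conv} proves the convergence. Section \ref{s:smooth} studies the regularity of the laws, which is used in Section \ref{s:rate} to obtain the optimal rate. Section \ref{s:noise} treats the white noise regime. Two estimates on loop measures are proved in the Appendix.

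\section{Preliminaries on loop measures}\label{s:loops}

With $\mu^{br}_{z,t}$ the law of a Brownian loop of duration $t$ rooted at $z$, set
\[
\mu^{loop}=\int_\C\int_0^\infty\frac{\mu^{br}_{z,t}}{2\pi t^2}\,dt\,dz,\qquad
\mu^m(d\gamma)=e^{-\int_0^{t_\gamma}m^2(\gamma(t))dt}\mu^{loop}(d\gamma).
\]
Here $t_\gamma$ is the duration of $\gamma$, and $m$ is measurable with $0\le m\le\bar m<\infty$. The measure $\mu^{disk}$ is the image of $r^{-3}dy\,dr$ under $(y,r)\mapsto\partial B(y,r)$. Let $\mu_0=\mu^{disk}$ for the disk model and $\mu_0=\mu^{loop}$ otherwise. Then $\mu\le\mu_0$, and $\mu_0$ is invariant under similarities.

The hull $\bg$ is the complement of the unbounded component of $\C\setminus\gamma$, and $\gamma$ \emph{covers} $z$ if $z\in\bg$. The hull has the same diameter as $\gamma$. It lies in every simply connected domain that contains $\gamma$.

\begin{lemma}\label{l:loops}
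There are $C,\eta>0$ such that, for all $z\in\C$, $0<\delta<R$ and $0<h\le L$,
\begin{enumerate}
\item[(a)] $\mu_0(z\in\bg,\ \delta<\diam\gamma\le R)=\kappa\log(R/\delta)$;
\item[(b)] $(\mu_0-\mu)(z\in\bg,\ \diam\gamma\le R)\le CR^2$;
\item[(c)] $\mu_0(\partial\bg\cap\overline{B(z,h)}\ne\emptyset,\ \diam\gamma\ge L)\le C(h/L)^\eta$.
\end{enumerate}
\end{lemma}

Part (a) is \cite[Lemma A.1]{CGK} for Brownian loops and a direct computation for disks. Part (b) is a variant of an estimate in \cite[Section 4.2]{CGPR}, and (c) is a quantitative form of the thinness property of Nacu and Werner \cite{NW}. Both are proved in the Appendix. If $\gamma$ covers exactly one of two points, then $\partial\bg$ meets the segment between them, so (c) also controls such loops.

\begin{lemma}\label{l:finite}
For every bounded Borel set $S\subseteq D$ and all $\delta,\eps>0$,
\[
\mu_D(\bg\cap S\neq\emptyset,\ \diam\gamma>\delta)<\infty,\qquad\int|\bg\cap S|^{1+\eps}\mu_D(d\gamma)<\infty.
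\]
\end{lemma}

\begin{proof}
Take a closed disk containing $S$ and a point of $\partial D$. If $\gamma\subset D$ and $\bg$ meets $S$, then $\partial\bg$ meets this disk. Cover it by finitely many disks of radius $\delta$ and apply Lemma \ref{l:loops}(c). This proves the first claim, which also handles the loops of diameter greater than $1$ in the second. By Fubini's theorem and Lemma \ref{l:loops}(a), the other loops contribute at most $\kappa|S|\int_0^1(\pi R^2)^\eps dR/R$.
\end{proof}

\section{A general class of fields}\label{s:class}

\subsection{Correlation functions}

Fix $a>0$ and put $s=\kappa a$. A \emph{mark measure} is a finite symmetric measure $\nu$ on $\R$ with $\int(1-\cos\theta)\nu(d\theta)=a$. Take a Poisson process of pairs $(\gamma,\theta)$ with intensity $\mu_D\otimes\nu$. Let $X^\delta(z)$ be the sum of the marks $\theta$ of the loops that cover $z$ and have diameter greater than $\delta$, and set
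\[
U^\delta(z)=\delta^{-s}e^{iX^\delta(z)},\qquad U^\delta(g)=\int U^\delta(z)g(z)\,dz,\qquad \Psi(k)=\int(1-\cos k\theta)\,\nu(d\theta).
\]
If $\nu=\nu_\beta$ puts mass $\lambda/2$ at each of $\pm\beta$, where $\lambda=a/(1-\cos\beta)$, then $U^\delta=V^\delta_{\lambda,\beta}$ and $s=2\Delta_{\lambda,\beta}$. In this section we also allow the Gaussian case $X^\delta=\xi G^\delta$, with $\xi^2=2a$ and $\Psi(k)=ak^2$. In all cases
\[
0\le\Psi(k)\le ak^2\quad(k\in\mathbb Z),\qquad\Psi(\pm1)=a,\qquad\Psi(\pm2)=2a(1+b).
\]
Here $b=a^{-1}\int\cos\theta\,(1-\cos\theta)\nu(d\theta)$. Thus $b=\cos\beta$ for $\nu_\beta$, while $b=1$ in the Gaussian case. \emph{The constants in this section do not depend on $\nu$ or on the cutoffs, and they are locally uniform in $a$.}

For charges $q_j=\pm1$, the Poisson or Gaussian exponential formula gives
\begin{equation}\label{e:corr}
\E\prod_{j=1}^n\delta_j^{-s}e^{iq_jX^{\delta_j}(z_j)}
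=\prod_{j=1}^n\delta_j^{-s}\,\exp\Big(-\int\Psi\Big(\sum_jq_j\one\{z_j\in\bg,\ \diam\gamma>\delta_j\}\Big)d\mu_D\Big).
\end{equation}

\begin{lemma}\label{l:corr}
Let $z_1,\dots,z_n\in D$ be distinct, and let $\rho_j=\min(d_{z_j},\min_{k\ne j}|z_j-z_k|)$. The quantity \eqref{e:corr} is positive, is at most $C^n\prod_j(\rho_j\vee\delta_j)^{-s}$, and converges as the cutoffs tend to zero. The constant $C$ does not depend on $D$. Moreover,
\begin{equation}\label{e:lower}
\E\, U^\delta(z)\overline{U^\delta(w)}\ge c\,(|z-w|\vee\delta)^{-2s}.
\end{equation}
\end{lemma}

\begin{proof}
A loop that covers $z_j$ and has diameter in $(\delta_j,\rho_j)$ lies in $D$ and covers no other point $z_k$. For such a loop the integrand in \eqref{e:corr} equals $a$, and for every other loop it is nonnegative. Lemma \ref{l:loops}(a),(b) now give the upper bound. They also give the convergence, because loops of diameter at least $\min_j\rho_j$ contribute a finite amount that does not depend on small cutoffs.

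For \eqref{e:lower}, only loops covering exactly one of $z,w$ contribute. With $L=|z-w|\vee\delta$, their measure is at most $2\kappa\log(L/\delta)+C$ by Lemma \ref{l:loops}(a),(c).
\end{proof}

The limiting one-point function is $\omega(z)=e^{-a\Theta(z)}$. Separating the loops that cover both points, we find the limiting two-point functions for opposite and equal charges:
\begin{equation}\label{e:two}
\omega(z)\omega(w)e^{2aK(z,w)}\qquad\text{and}\qquad\omega(z)\omega(w)e^{-2abK(z,w)}.
\end{equation}

\subsection{Moments}

From now until the end of Section \ref{s:rate} we assume that $s<1$. For a bounded integrable function $g$ we write
\[
[g]=\|g\|_1^{1-s/2}\|g\|_\infty^{s/2}.
\]

\begin{lemma}\label{l:mom}
Let $g$ be bounded, vanish outside a bounded subset of $D$, and satisfy $\int|g|d_z^{-s}dz<\infty$. For every $p<\infty$, $U^\delta(g)$ converges in $L^p$ as $\delta\to0$ to a limit $U(g)=U^0(g)$. For all $\delta\ge0$,
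\[
\|U^\delta(g)\|_{L^p}\le C_p\Big([g]+\int|g(z)|d_z^{-s}dz\Big),
\]
where $C_p$ does not depend on $D$. In particular, if $g$ vanishes outside a compact set $S\subset D$, then $\|U^\delta(g)\|_{L^p}\le C_{p,S}[g]$.
\end{lemma}

\begin{proof}
Splitting the integral at a suitable distance from $w$ gives
\[
\int|g(z)||z-w|^{-u}dz\le C_u\|g\|_1^{1-u/2}\|g\|_\infty^{u/2},\qquad 0<u<2.
\]
Let $n$ be even. Given $z_1,\dots,z_n$, draw an arrow from $j$ to the index of the nearest other point if that point is closer than $d_{z_j}$. For almost every configuration, every cycle of this \emph{nearest neighbor graph} has length two.

Fix the graph and integrate the bound of Lemma \ref{l:corr} against $\prod_j|g(z_j)|$, successively removing vertices with no incoming arrow. Such a vertex contributes at most $C[g]$ if it has an outgoing arrow, and $\int|g|d_z^{-s}dz$ if it has none. Only two-cycles remain, and each contributes at most
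\[
\iint|g(z)g(w)||z-w|^{-2s}dz\,dw\le C[g]^2 .
\]
Summing over the finitely many graphs bounds $\E|U^\delta(g)|^n$.

By Lemma \ref{l:corr} and dominated convergence, $\E\,U^\delta(g)\overline{U^{\delta'}(g)}$ converges as $\delta,\delta'\to0$. Hence $U^\delta(g)$ converges in $L^2$, and therefore in every $L^p$. The last assertion follows from $\|g\|_1\le|S|^{s/2}[g]$.
\end{proof}

\subsection{Sobolev norms}

Let $O\subseteq D$ be bounded and simply connected, and let $P_t=e^{-t\mathcal L}$. Its kernel satisfies $0\le p_t(x,y)\le(4\pi t)^{-1}e^{-|x-y|^2/4t}$, and
\begin{equation}\label{e:heat}
\|f\|_{-\alpha}^2=c_\alpha\int_0^\infty t^{\alpha-1}\|P_tf\|_2^2\,dt.
\end{equation}

\begin{proposition}\label{p:sob}
Let $s<\alpha<1$ and $2\le p<\infty$. For every Borel set $A\subseteq O$, the field $\one_AU^\delta$ converges as $\delta\to0$ in $L^p(\Omega;\HH^{-\alpha}(O))$ to a limit $\one_AU$. For all $\delta\ge0$,
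\begin{equation}\label{e:key}
\big(\E\|\one_AU^\delta\|^p_{-\alpha}\big)^{2/p}\le C_p|A|^{1+\alpha-s}.
\end{equation}
The map $\xi\mapsto W_\xi$, with $G$ fixed, is continuous in $L^p(\Omega;\HH^{-\alpha}(O))$ on $\{0<2\Delta_\xi<\alpha\}$. Finally, $U\notin\HH^{-s}(O)$ with positive probability.
\end{proposition}

\begin{proof}
Ancona's Hardy inequality \cite{Anc} states that $\|f/\dist(\cdot,\partial O)\|_2\le4\|\nabla f\|_2$ for $f\in H_0^1(O)$, in every simply connected $O\subsetneq\C$. Since $d_z\ge c\dist(z,\partial O)$ on $O$, the operator monotonicity of $x\mapsto x^u$ gives
\[
\|d^{-u}f\|_2\le C\|\mathcal L^{u/2}f\|_2,\qquad 0<u\le1,
\]
where $d^{-u}$ denotes the function $z\mapsto d_z^{-u}$. The kernel of $\mathcal L^{-\alpha/2}$ is at most $C|x-y|^{\alpha-2}$, so the Hardy--Littlewood--Sobolev inequality gives $\|f\|_{2/(1-\alpha)}\le C\|\mathcal L^{\alpha/2}f\|_2$. By H\"older's inequality,
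\[
\int_Ad^{-s}|f|\le\|d^{-\alpha}f\|_2^{s/\alpha}\,\|f\|_{2/(1-\alpha)}^{1-s/\alpha}\,|A|^{(1+\alpha-s)/2}.
\]
By duality, we conclude that
\begin{equation}\label{e:hardy}
\|\one_Ad^{-s}\|_{-\alpha}^2\le C|A|^{1+\alpha-s},\qquad\|d^{-s}\|_{-s}<\infty.
\end{equation}

Lemma \ref{l:mom}, applied to $g=\one_Ap_t(x,\cdot)$, yields
\begin{equation}\label{e:pt}
\|P_t(\one_AU^\delta)(x)\|_{L^p}^2\le Ct^{-s}\big(P_t\one_A(x)\big)^{2-s}+C\big(P_t(\one_Ad^{-s})(x)\big)^2 .
\end{equation}
Insert this in \eqref{e:heat}, using Minkowski's inequality. The second term is controlled by \eqref{e:hardy}. For the first, note that $P_t\one_A\le\min(1,|A|/t)$ and $\int P_t\one_A\le|A|$. Its contribution is thus at most
\[
C|A|\int_0^\infty t^{\alpha-s-1}\min(1,|A|/t)^{1-s}dt=C'|A|^{1+\alpha-s}.
\]
This proves \eqref{e:key}. For fixed $(t,x)$, the variable $P_t(\one_AU^\delta)(x)$ converges in $L^p$ by Lemma \ref{l:mom}. Dominated convergence in \eqref{e:heat} then shows that $\one_AU^\delta$ is Cauchy.

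The two-point function of $W_\xi$ and $\overline{W_{\xi'}}$ is
\[
\exp\big(-\tfrac12\xi^2\Theta(z)-\tfrac12\xi'^2\Theta(w)+\xi\xi'K(z,w)\big),
\]
which is continuous in $(\xi,\xi')$. If $2\Delta_\xi,2\Delta_{\xi'}\le s_+<\alpha$, the proof of Lemma \ref{l:corr} bounds it by $C(\rho_1\rho_2)^{-s_+}$. The same two applications of dominated convergence, with $s_+$ in place of $s$, give the continuity in $\xi$.

For the last claim, fix a disk $B$ with closure in $O$ and a small $t_0>0$, and put
\[
Z_\eps=\int_\eps^{t_0}t^{s-1}\int_B|P_tU(x)|^2dx\,dt.
\]
For $x\in B$ and $t\le t_0$, the kernel $p_t(x,\cdot)$ gives mass at least $c$ to $B(x,\sqrt t)$. Hence \eqref{e:lower} implies $\E Z_\eps\ge c\log(1/\eps)$ for small $\eps$. On the other hand, \eqref{e:pt} with $p=4$ and \eqref{e:hardy} give $\|Z_\eps\|_{L^2}\le C\log(1/\eps)$. The Paley--Zygmund inequality and monotonicity in $\eps$ show that $Z_0=\infty$ with positive probability. On this event $\|U\|_{-s}=\infty$, by \eqref{e:heat}.
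\end{proof}

\section{Convergence to imaginary chaos}\label{s:conv}

\subsection{Interpolation at fixed conformal dimension}

Keep $a$ fixed. Write $V_\beta$ for the field with mark measure $\nu_\beta$, and $W$ for the Gaussian field with $\xi^2=2a$. We observe the fields through a linear map $T$ with values in a Hilbert space, of one of two kinds:
\begin{itemize}
\item $Tf=f|_O\in\HH^{-\alpha}(O)$ with $s<\alpha<1$, in which case we put $S=O$;
\item $Tf=(\int f\varphi_j)_{j\le n}\in\C^n$, where the $\varphi_j$ are bounded and vanish outside a compact set $S\subset D$.
\end{itemize}
For a deterministic loop $\gamma$ and $\delta\ge0$, set $Y=TU^\delta$ and $Y_\gamma=T(\one_{\bg}U^\delta)$. By Proposition \ref{p:sob} or Lemma \ref{l:mom}, both converge in every $L^p$ as $\delta\to0$. For some $\eps>0$ they also give
\begin{equation}\label{e:Ygamma}
\big(\E\|Y_\gamma\|^p\big)^{2/p}\le C_p|\bg\cap S|^{1+\eps}.
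\end{equation}
Given $0<\beta\le1$ and a real $C^4$ function $F$ with $\|F\|_*<\infty$, define
\[
R^\delta_\nu(\gamma)=\max_{2\le k\le4}\ \sup_{|\zeta|\le\beta,\ |\zeta_j|\le1}\big|\E_\nu F^{(k)}(Y+\zeta Y_\gamma)[\zeta_1Y_\gamma,\dots,\zeta_kY_\gamma]\big|,
\]
where $\zeta$ and the $\zeta_j$ are complex numbers.

\begin{proposition}\label{p:comp}
With the supremum taken over mark measures supported in $[-\beta,\beta]$,
\begin{equation}\label{e:comp}
|\E F(TV_\beta)-\E F(TW)|\le C_a\beta^2\sup_\nu\int R^0_\nu(\gamma)\,\mu_D(d\gamma)\le C\beta^2\|F\|_* .
\end{equation}
The constant $C_a$ depends only on $a$, and both constants are locally uniform in $a$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and $0<\beta'<\beta$. For $\tau\in[0,1]$, the measure $\nu^\tau=(1-\tau)\nu_{\beta'}+\tau\nu_\beta$ is a mark measure with the same value of $a$. The variable $F(Y)$ is bounded. It depends only on the loops in $\Gamma=\{\bg\cap S\ne\emptyset,\ \diam\gamma>\delta\}$, a set of finite measure. Adding the point $(\gamma,\theta)$ to the soup replaces $Y$ by $Y+(e^{i\theta}-1)Y_\gamma$. The perturbation formula for Poisson processes of finite intensity \cite[Chapter 19]{LP} therefore reads
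\[
\frac{d}{d\tau}\E_{\nu^\tau}F(Y)=\int_\Gamma\int\E_{\nu^\tau}\big[F(Y+(e^{i\theta}-1)Y_\gamma)-F(Y)\big](\nu_\beta-\nu_{\beta'})(d\theta)\,\mu_D(d\gamma).
\]
Every mark measure satisfies $\int(e^{i\theta}-1)\nu(d\theta)=-a$. We may therefore replace the integrand by
\[
\phi(\theta)=\E_{\nu^\tau}\big[F(Y+(e^{i\theta}-1)Y_\gamma)-F(Y)-F'(Y)[(e^{i\theta}-1)Y_\gamma]\big].
\]

Write $R=R^\delta_{\nu^\tau}(\gamma)$. We have $\phi(0)=0$ and $\phi''(0)=\E F''(Y)[iY_\gamma,iY_\gamma]$, so $|\phi''(0)|\le R$. For $|\theta|\le\beta$, the derivative $\phi^{(4)}(\theta)$ is a sum of a bounded number of terms of the form appearing in the definition of $R$, together with
\begin{multline*}
\E\big(F'(Y+(e^{i\theta}-1)Y_\gamma)-F'(Y)\big)[e^{i\theta}Y_\gamma]\\
=\int_0^1\E F''(Y+u(e^{i\theta}-1)Y_\gamma)[(e^{i\theta}-1)Y_\gamma,e^{i\theta}Y_\gamma]\,du.
\end{multline*}
Thus $|\phi^{(4)}|\le CR$ on $[-\beta,\beta]$. For $0<u\le\beta$, Taylor's formula gives
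\[
\int\phi\,d\nu_u=a\,\frac{\phi(u)+\phi(-u)}{2(1-\cos u)}=a\phi''(0)+O(a\beta^2R).
\]
The main term is the same for $u=\beta$ and $u=\beta'$. Hence
\begin{equation}\label{e:interp}
|\E F(TV^\delta_\beta)-\E F(TV^\delta_{\beta'})|\le C_a\beta^2\int_0^1\!\!\int R^\delta_{\nu^\tau}(\gamma)\,\mu_D(d\gamma)\,d\tau .
\end{equation}
By \eqref{e:Ygamma}, $R^\delta_\nu(\gamma)\le C\|F\|_*|\bg\cap S|^{1+\eps}$, which is integrable by Lemma \ref{l:finite}. This proves the second inequality in \eqref{e:comp}. It also bounds \eqref{e:interp} by $C\beta^2\|F\|_*$, uniformly in $\delta$ and $\beta'$.

It remains to take limits. For fixed $\delta$, the field $N^\delta_\lambda$ is a centered, square integrable compound Poisson process in the Hilbert space $L^2(S)$, with time parameter $\lambda$. By the central limit theorem in Hilbert space, the field $X^\delta$ with mark measure $\nu_{\beta'}$ converges in law to $\xi G^\delta$ as $\beta'\to0$. The map $x\mapsto e^{ix}$ is continuous and bounded on real $L^2(S)$, so $\E F(TV^\delta_{\beta'})\to\E F(TW^\delta)$. Letting $\beta'\to0$ and then $\delta\to0$, we obtain
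\begin{equation}\label{e:crude}
|\E F(TV_\beta)-\E F(TW)|\le C\beta^2\|F\|_* .
\end{equation}

Now return to \eqref{e:interp} and let $\delta\to0$ first. For each $\tau$ and $\gamma$ we have $R^\delta_{\nu^\tau}(\gamma)\to R^0_{\nu^\tau}(\gamma)$. Indeed, $Y$ and $Y_\gamma$ converge in $L^4$, the $F^{(k)}$ are bounded and continuous, and $\zeta,\zeta_j$ range over a compact set. By dominated convergence, \eqref{e:interp} holds for $\delta=0$. Letting $\beta'\to0$ and applying \eqref{e:crude} to $\beta'$ gives the first inequality in \eqref{e:comp}.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Theorem \ref{t:rate}(i)}

Since $\HH^{-\alpha}(O)$ embeds continuously in the spaces of larger $\alpha$, we may assume that $\alpha<1$. The first assertion of Theorem \ref{t:rate}(i) is then \eqref{e:crude}.

Choose $\alpha'\in(s,\alpha)$. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $\mathcal L$, and let $\pi_n$ be the projection on the first $n$ eigenfunctions. From $ne^{-tE_n}\le\operatorname{tr}P_t\le|O|/(4\pi t)$ with $t=1/E_n$, we get $E_n\ge cn$. Let $Z$ be a standard Gaussian vector in the range of $\pi_n$, for the norm $\|\cdot\|_{-\alpha}$. Given a $1$-Lipschitz function $F$ on $\HH^{-\alpha}(O)$, put $\tilde F(y)=\E F(\pi_ny+\beta^{1/2}Z)$. Gaussian integration by parts gives $\|\tilde F\|_*\le C\beta^{-3/2}$, with $C$ independent of $n$. Also,
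\[
|\tilde F(y)-F(y)|\le(2n\beta)^{1/2}+Cn^{-(\alpha-\alpha')/2}\|y\|_{-\alpha'}.
\]
Take $n=\lceil\beta^{-1/2}\rceil$. Then \eqref{e:crude} and \eqref{e:key} give $|\E F(V_\beta)-\E F(W)|\le C\beta^c$, uniformly in $F$. By Kantorovich--Rubinstein duality, there is a coupling with $\E\|V_\beta-W\|_{-\alpha}\le C\beta^c$. The Cauchy--Schwarz inequality and \eqref{e:key} now give
\[
\E\|V_\beta-W\|_{-\alpha}^p\le\big(\E\|V_\beta-W\|_{-\alpha}\big)^{1/2}\big(\E\|V_\beta-W\|_{-\alpha}^{2p-1}\big)^{1/2}\le C_p\beta^{c/2}.
\]
This completes the proof of Theorem \ref{t:rate}(i), with constants locally uniform in $a$.

For Theorem \ref{t:main}, put $\xi'^2=2\lambda(1-\cos\beta)$, so that $\xi'\to\xi$. Couple $V_{\lambda,\beta}$ with $W_{\xi'}$ as above, and $W_{\xi'}$ with $W_\xi$ through the same noise $G$. Gluing the two couplings and using the continuity statement of Proposition \ref{p:sob} gives convergence in every $L^p$, and hence in distribution. The sharpness of the condition on $\alpha$ is the last statement of that proposition.\qed

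\section{Regularity of the laws}\label{s:smooth}

In this section $a$ is fixed and all mark measures are supported in $[-1,1]$. In particular, $0\le b\le1$ and $\int\theta^2\nu(d\theta)\le3a$.

\subsection{The contribution of one disk}

For an open disk $B$ with closure in $D$, let $\mathcal F_B$ be the $\sigma$-field generated by the marked loops that are not contained in $B$. For $z\in B$, let $X_B(z)$ be the sum of the marks of those among them that cover $z$. This is a finite sum. Let $U_B$ be the field built from the loops contained in $B$, that is, the field of Section \ref{s:class} with $D$ replaced by $B$. It is independent of $\mathcal F_B$.

If $g$ vanishes on $B$, then $U(g)$ is $\mathcal F_B$-measurable. If $g$ is bounded and vanishes outside $B$, then
\begin{equation}\label{e:markov}
U(g)=U_B(ge^{iX_B}),
\end{equation}
where the right hand side is defined conditionally on $\mathcal F_B$. Indeed, $U^\delta=U_B^\delta e^{iX_B}$ at points of $B$ whose distance from $\partial B$ exceeds $\delta$. By Lemma \ref{l:mom}, the contribution of the remaining annulus tends to zero in $L^2$.

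\begin{lemma}\label{l:disk}
There is $\eps_0\in(0,1)$ such that, for each $h\in(0,1/2]$, there are $c_1,c_2>0$ with the following property. Let $B=B(x,r)$ with $r\le1$, and let $B'=B(x,hr)$. Suppose that $|\psi|\le2$ on $B$ and that $\int_{B'}|\psi-z_0|\le\eps_0|B'|$ for some constant $z_0$ of modulus one. Then
\[
\big|\E\exp\big(ic_1r^{s-2}\re U_B(\psi)\big)\big|\le e^{-c_2}.
\]
\end{lemma}

\begin{proof}
Let $\omega_B$ and $K_B$ denote $\omega$ and $K$ for the domain $B$. Write $\psi=\psi_1+i\psi_2$ with real $\psi_1,\psi_2$, and put $Z=\re U_B(\psi)$. Expanding the exponentials in \eqref{e:two} gives
\[
\Var Z=\frac12\sum_{q\ge1}\frac{(2a)^q}{q!}\Big((1+(-b)^q)I_q(\psi_1)+(1-(-b)^q)I_q(\psi_2)\Big),
\]
where
\[
I_q(f)=\iint(f\omega_B)(z)(f\omega_B)(w)K_B(z,w)^qdz\,dw=\int\Big(\int_{\bg_1\cap\dots\cap\bg_q}f\omega_B\Big)^2d\mu_B^{\otimes q}.
\]
All terms are nonnegative, so $\Var Z\ge c\,(I_2(\psi_1)+I_1(\psi_2))$.

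Let $\mathcal A$ be the set of loops in $B'$ of diameter greater than $hr/4$, and let $v(z)=\mu(\gamma\in\mathcal A:z\in\bg)$. By scale invariance, $v\le\mu(\mathcal A)\le C$. The function $v$ vanishes outside $B'$. On $B(x,hr/2)$ we have $v\ge c$, because of the loops with diameter in $(hr/4,hr/2)$. In the massive case this lower bound uses $\mu^m\ge e^{-\bar m^2t_\gamma}\mu^{loop}$, Brownian scaling and $hr\le1$. Furthermore, $\omega_B\asymp r^{-s}$ on $B'$, by Lemma \ref{l:corr} and Lemma \ref{l:loops}(a). None of these constants depends on $h$.

The Cauchy--Schwarz inequality on $\mathcal A^q$ gives $I_q(f)\ge c\,(\int f\omega_Bv^q)^2$ for $q=1,2$. The real or the imaginary part of $z_0$ has modulus at least $1/2$. For the corresponding component $f$ of $\psi$,
\[
\Big|\int f\omega_Bv^q\Big|\ge(c-C\eps_0)\,r^{-s}|B'|.
\]
We can therefore fix $\eps_0$, independently of $h$, so that $\Var Z\ge ch^4r^{4-2s}$. By Lemma \ref{l:mom}, $\E Z^4\le Cr^{8-4s}$. If $Z'$ is an independent copy of $Z$, then
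\[
|\E e^{itZ}|^2=\E\cos t(Z-Z')\le1-t^2\Var Z+Ct^4\E Z^4 .
\]
Take $t=c_1r^{s-2}$ with $c_1$ small in terms of $h$.
\end{proof}

\subsection{Decay of conditional characteristic functions}

\begin{proposition}\label{p:decay}
Let $S\subset D$ be compact, and let $N,k\ge0$ be integers. There are $\beta_0,C>0$ with the following property. Let $\nu$ be supported in $[-\beta_0,\beta_0]$, and let $B_0\subset S$ be an open disk of radius $r_0\le1$. Let $\varphi,g_1,\dots,g_k$ be bounded and vanish outside $S$. Suppose that $|\varphi-z_0|\le\eps_0/2$ on $B_0$ for some constant $z_0$ of modulus one. Then, for all $t\ge0$,
\[
\Big\|\E\Big[e^{it\re U(\varphi)}\prod_{j=1}^k\re U(g_j)\,\Big|\,\mathcal F_{B_0}\Big]\Big\|_{L^2}\le C(1+tr_0^{2-s})^{-N}\prod_{j=1}^k[g_j].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of disks.} Put $\vartheta=16/\eps_0$. In Step 2 we fix $h\in(0,1/2]$ in terms of $\vartheta$ and the model only. Take $c_1,c_2$ from Lemma \ref{l:disk}, and set
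\[
M=\frac{4N+2}{\min(c_2,1)},\qquad\beta_0=\min\Big(1,\frac{\eta}{4\vartheta M}\Big).
\]
For $t>0$, define $r$ by $t=c_1r^{s-2}$, and let $\Lambda=r_0/r$. Thus $tr_0^{2-s}=c_1\Lambda^{2-s}$. If $tr_0^{2-s}$ is bounded, the claim follows from H\"older's inequality and Lemma \ref{l:mom}, so we assume that $\Lambda$ is large.

Put $n=\lceil M\log\Lambda\rceil$ and $L=r\sqrt\Lambda=r_0/\sqrt\Lambda$. Choose disks $B_l=B(x_l,r)\subset B_0$, $1\le l\le n$, whose centers are at mutual distance at least $3L$. This is possible because $n=o(\sqrt\Lambda)$. Let $B_l'=B(x_l,hr)$ and $X_l=X_{B_l}$. Let $\mathcal F\supset\mathcal F_{B_0}$ be generated by the marked loops contained in none of $B_1,\dots,B_n$. Each $X_l$ is $\mathcal F$-measurable. Call $l$ \emph{good} if
\[
\mathrm{osc}_l:=\frac1{|B_l'|^2}\int_{B_l'}\int_{B_l'}|X_l(z)-X_l(w)|\,dz\,dw\le\frac{\eps_0}2 .
\]
If $l$ is good, then for some $w\in B'_l$ the average of $|X_l-X_l(w)|$ over $B_l'$ is at most $\eps_0/2$. Hence $\varphi e^{iX_l}$ satisfies the hypothesis of Lemma \ref{l:disk}, with the constant $z_0e^{iX_l(w)}$.

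\emph{Step 2: most disks are good.} By Jensen's inequality and the bound $e^{|x|}\le e^x+e^{-x}$,
\[
\E e^{\vartheta\sum_l\mathrm{osc}_l}\le2^n\sup\E\exp\Big(\vartheta\sum_l\pm\big(X_l(z_l)-X_l(w_l)\big)\Big).
\]
The supremum is over signs and over points $z_l,w_l\in B_l'$. The sum in the exponent equals $\sum\theta f(\gamma)$, taken over the marked loops, where
\[
f(\gamma)=\sum_l\pm\big(\one_{\bg}(z_l)-\one_{\bg}(w_l)\big)\one\{\gamma\not\subset B_l\}.
\]
Since $\nu$ is symmetric, the logarithm of the last expectation is
\begin{equation}\label{e:cosh}
\iint\big(\cosh(\vartheta\theta f)-1\big)\,d\nu\,d\mu_D\le C\vartheta^2\int f^2e^{\vartheta\beta_0|f|}d\mu_D .
\end{equation}
If $f(\gamma)\ne0$, then $\partial\bg$ meets some $B'_l$ and $\diam\gamma\ge r/2$. We split these loops into two classes and apply Lemma \ref{l:loops}(c).
\begin{itemize}
\item Those of diameter less than $L$ have $|f|\le1$, and their total measure is at most $Cnh^\eta$.
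\item The others have $|f|\le n$, and their total measure is at most $Cn\Lambda^{-\eta/2}$.
\end{itemize}
Since $e^{\vartheta\beta_0n}\le e^\vartheta\Lambda^{\eta/4}$, the right hand side of \eqref{e:cosh} is at most
\[
C\vartheta^2e^\vartheta\big(nh^\eta+n^3\Lambda^{-\eta/4}\big).
\]
Fix $h$ so that the first term is at most $n/2$. For large $\Lambda$ the second term is also at most $n/2$. Hence $\E e^{\vartheta\sum_l\mathrm{osc}_l}\le(2e)^n$. If the number $n_g$ of good indices is less than $n/2$, then $\vartheta\sum_l\mathrm{osc}_l\ge4n$. Therefore
\begin{equation}\label{e:good}
\mathbb P(n_g<n/2)\le(2e)^ne^{-4n}\le e^{-2n}.
\end{equation}

\emph{Step 3: conditional independence.} Split each $g_j$ into its restrictions to $B_1,\dots,B_n$ and to the complement of their union. This writes $\prod_j\re U(g_j)$ as a sum of $(n+1)^k$ products. Each such product $Z$ involves at most $k$ of the disks, and $\|Z\|_{L^4}\le C\prod_j[g_j]$ by Lemma \ref{l:mom}.

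Given $\mathcal F$, the soups inside the disks are independent. By \eqref{e:markov} and Lemma \ref{l:disk}, every good disk not involved in $Z$ contributes a factor of modulus at most $e^{-c_2}$ to the conditional expectation. Thus
\[
\big|\E[e^{it\re U(\varphi)}Z\mid\mathcal F]\big|\le\E[|Z|\mid\mathcal F]\,\min\big(1,e^{-c_2(n_g-k)}\big).
\]
By \eqref{e:good}, the last factor has $L^4$ norm at most $Ce^{-\min(c_2,1)n/2}\le C\Lambda^{-2N-1}$. Apply H\"older's inequality, sum over the products and condition on $\mathcal F_{B_0}$. The resulting bound is
\[
C(n+1)^k\Lambda^{-2N-1}\prod_j[g_j]\le C\Lambda^{-2N}\prod_j[g_j],
\]
which implies the claim.
\end{proof}

The hypothesis on $\varphi$ will be checked with the following observation.

\begin{lemma}\label{l:compact}
Let $\varphi_1,\dots,\varphi_n$ be continuous and linearly independent over $\C$ on an open set $Q$. There is $c\in(0,1]$ with the following property. For each nonzero $t\in\C^n$ there are a disk $B_0\subset Q$ of radius $c$ and a number $c_t\in\C$ with $|c_t|\ge c|t|$, such that
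\[
\Big|c_t^{-1}(1+\zeta\one_A)\sum_jt_j\varphi_j-1\Big|\le\eps_0/2\quad\text{on }B_0
\]
for every set $A$ and every $|\zeta|\le\eps_0/4$.
\end{lemma}

\begin{proof}
By homogeneity we may take $|t|=1$. Choose a point where $\sum_jt_j\varphi_j$ has a nonzero value $c_t$. The bound $|c_t^{-1}\sum_jt'_j\varphi_j-1|\le\eps_0/8$ holds on a small disk around this point, for all $t'$ near $t$. Compactness of the sphere gives a uniform $c$. Multiplication by $1+\zeta\one_A$ increases the bound to at most $\eps_0/2$.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{l:ibp}
Let $Y\in\R^n$ and $Z\in\R$ have finite moments of all orders, and let $\mathcal G$ be a $\sigma$-field. Assume that, for all $t\in\R^n$ and all multi-indices with $|\mathbf j|\le n+4$,
\[
\big\|\E[ZY^{\mathbf j}e^{it\cdot Y}\mid\mathcal G]\big\|_{L^2}\le A(1+|t|)^{-n-5}.
\]
Let $f$ be a $\mathcal G$-measurable random smooth function whose derivatives of orders $1$ to $4$ have a deterministic bound. Suppose that $|f(y)|\le M(1+|y|)^3$ for a $\mathcal G$-measurable $M$. Then
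\[
|\E[Z\,\partial^{\mathbf k}f(Y)]|\le C_nA\|M\|_{L^2},\qquad1\le|\mathbf k|\le4.
\]
\end{lemma}

\begin{proof}
Let $q(dy)=\E[Z\one\{Y\in dy\}\mid\mathcal G]$, a random signed measure, and put
\[
I=\sum_{|\mathbf j|\le n+4}\int(1+|t|)^4|\partial^{\mathbf j}\hat q(t)|\,dt .
\]
Minkowski's inequality gives $\|I\|_{L^2}\le C_nA$. By Fourier inversion, $q$ almost surely has a $C^4$ density with $|\partial^{\mathbf k}q(y)|\le C_nI(1+|y|)^{-n-4}$ for $|\mathbf k|\le4$. Integration by parts gives $|\int q\,\partial^{\mathbf k}f|\le C_nIM$. Take expectations.
\end{proof}

\section{The rate of convergence}\label{s:rate}

\subsection{Total variation: proof of Theorem \ref{t:rate}(ii)}

Passing to a basis of their span, we may assume that the $\varphi_j$ are linearly independent over $\C$. Let $S$ be the union of their supports, and let $T$ be the associated map into $\C^n=\R^{2n}$. We prove the stronger estimate
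\begin{equation}\label{e:wtv}
|\E f(TV_\beta)-\E f(TW)|\le C\beta^2\sup_y\frac{|f(y)|}{(1+|y|)^3}
\end{equation}
for Borel functions $f$. By the regularity of finite Borel measures, it suffices to consider $f\in C_0^\infty$. Call the supremum $M$.

We bound $R^0_\nu(\gamma)$ for $F=f$. The expectation in its definition is a sum of a bounded number of terms $\E[Z\,\partial^{\mathbf k}f(\tilde Y)]$, where
\[
\tilde Y=\big(U((1+\zeta\one_{\bg})\varphi_j)\big)_{j\le n}.
\]
Here $Z$ is a product of $k\in\{2,3,4\}$ factors $\re U(g)$, each with $[g]\le C|\bg\cap S|^{1-s/2}$. Each real coordinate of $\tilde Y$ has the form $\re U(g)$ with $[g]\le C$. Each real linear form in $\tilde Y$ equals $\re U((1+\zeta\one_{\bg})\sum_jt_j\varphi_j)$ for some $t\in\C^n$ of the same norm.

For small $\beta$, Lemma \ref{l:compact} and Proposition \ref{p:decay} thus verify the hypothesis of Lemma \ref{l:ibp}, with $\mathcal G$ trivial and $A=C|\bg\cap S|^{2-s}$. It follows that $R^0_\nu(\gamma)\le CM|\bg\cap S|^{2-s}$. Proposition \ref{p:comp} and Lemma \ref{l:finite} give \eqref{e:wtv}.\qed

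\subsection{The lower bound: proof of Theorem \ref{t:rate}(iv)}

By \eqref{e:two} and the convexity of the exponential,
\begin{align*}
\E V_\beta(\varphi)^2-\E W(\varphi)^2&=\iint(\varphi\omega)(z)(\varphi\omega)(w)\big(e^{-2aK\cos\beta}-e^{-2aK}\big)dz\,dw\\
&\ge2a(1-\cos\beta)\iint(\varphi\omega)(z)(\varphi\omega)(w)\,Ke^{-2aK}dz\,dw,
\end{align*}
where $K=K(z,w)$. The last integral is positive. Indeed, $\omega>0$, $K$ is finite off the diagonal, and $\iint\varphi(z)\varphi(w)K\,dz\,dw=\int(\int_{\bg}\varphi)^2d\mu_D>0$. So the difference is at least $c\beta^2$.

Let $f(y)$ be $\re(y^2)$ times a smooth cutoff with values in $[0,1]$ that equals one on $\{|y|\le R\}$. Then $|\re(y^2)-f(y)|\le(1+|y|)^3/R$. By \eqref{e:wtv},
\[
\E f(V_\beta(\varphi))-\E f(W(\varphi))\ge(c-C/R)\beta^2 .
\]
It remains to fix $R$ large.\qed

\subsection{Wasserstein distance: proof of Theorem \ref{t:rate}(iii)}

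For the lower bound, apply (iv) with $\varphi=|\chi|^2$. The function $y\mapsto f(y(\bar\chi))$ is Lipschitz on $H^{-9}=H^{-9}(\R^2)$, and it takes the value $f(U(\varphi))$ at $y=\chi U$.

For the upper bound, let $S\subset D$ be a finite union of closed dyadic squares of side $2^{-J_0}\le1$ that contains the support of $\chi$. For $J\ge J_0$, put $r=2^{-J}$. Let $\Pi_J$ be the orthogonal projection of $L^2(S)$ onto the functions that are polynomials of degree at most $8$ on each dyadic square of side $r$. The Bramble--Hilbert lemma \cite[Chapter 4]{BS} gives $\|f-\Pi_Jf\|_{L^2(S)}\le Cr^9\|f\|_{H^9(\R^2)}$. By duality,
\begin{equation}\label{e:BH}
\|f-\Pi_Jf\|_{H^{-9}}\le Cr^9\|f\|_2\qquad(f\in L^2(S)).
\end{equation}

Fix a real orthonormal basis of the polynomials of degree at most $8$ on the unit square. Transport it by translation and dilation to each dyadic square $Q\subset S$ of side $r$, and extend by zero. This gives uniformly bounded functions $e_{Q,j}$, $1\le j\le45$, with $\|e_{Q,j}\|_2=r$. Set
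\[
y_{Q,j}=r^{s-2}U(e_{Q,j}),\qquad\Pi_JU=r^{-s}\sum_{Q,j}y_{Q,j}e_{Q,j}.
\]
Then $\|\Pi_JU\|_2=r^{1-s}|y|$. Lemma \ref{l:mom} gives $\|y_{Q,j}\|_{L^2}\le C$, and there are at most $Cr^{-2}$ squares. Since $\Pi_{J-1}\Pi_J=\Pi_{J-1}$, \eqref{e:BH} shows that
\[
\E\|\Pi_JU-\Pi_{J-1}U\|_{H^{-9}}\le Cr^{9-s}.
\]
So $\Pi_JU$ converges in $L^1(\Omega;H^{-9})$. Testing against smooth functions and using Lemma \ref{l:mom} identifies the limit as $\one_SU$. Multiplication by $\chi$ is bounded on $H^{-9}$. By Kantorovich--Rubinstein duality, it therefore suffices to show that
\[
|\E F(\one_SV_\beta)-\E F(\one_SW)|\le C\beta^2
\]
for every $1$-Lipschitz function $F$ on $H^{-9}$ with $F(0)=0$.

Write $F(\one_SU)=\sum_{J\ge J_0}F_J$, where $F_{J_0}=F(\Pi_{J_0}U)$ and $F_J=F(\Pi_JU)-F(\Pi_{J-1}U)$ for $J>J_0$. Each $F_J$ is a Lipschitz function of the vector $y$ of level $J$. By \eqref{e:BH},
\begin{equation}\label{e:FJ}
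|F_J(y)|\le Cr^{9-s}(1+r|y|).
\end{equation}
Mollification at a small scale preserves this bound and approximates $F_J$ uniformly. We may thus assume that $F_J$ is smooth with bounded derivatives.

Apply Proposition \ref{p:comp} to $F_J$, with $TU=y$. Expanding $F_J^{(k)}$ in coordinates gives, for each $k$-tuple of squares $Q_1,\dots,Q_k$, a bounded number of terms $\E[Z\,\partial^{\mathbf k}F_J(\tilde y)]$. Here
\[
\tilde y_{Q,j}=r^{s-2}U((1+\zeta\one_{\bg})e_{Q,j}),\qquad Z=\prod_{l=1}^k\re U(g_l),\qquad[g_l]\le C\Big(\frac{|\bg\cap Q_l|}{r^2}\Big)^{1-s/2},
\]
and the derivatives involve only coordinates attached to $Q_1,\dots,Q_k$.

Fix such a term. Let $Y$ consist of the coordinates of $\tilde y$ attached to $Q_1,\dots,Q_k$, so that its real dimension is at most $360$. Let $Y'$ consist of the other coordinates. Let $\mathcal G$ be generated by the marked loops that lie in the interior of none of $Q_1,\dots,Q_k$. Then $Y'$ is $\mathcal G$-measurable. By \eqref{e:FJ}, the function $f=F_J(\cdot,Y')$ is admissible in Lemma \ref{l:ibp}, with
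\[
M=Cr^{9-s}(1+r|Y'|),\qquad\|M\|_{L^2}\le Cr^{9-s}.
\]

We now check the Fourier hypothesis of that lemma. The real coordinates of $Y$ have the form $\re U(g)$ with $[g]\le C$. Given a frequency $t\neq0$, one of the squares carries a part of $t$ of norm at least $|t|/2$. Apply Lemma \ref{l:compact} on the unit square and rescale. We obtain a disk $B_0$ of radius $r_0=cr$ inside that square and a representation $t\cdot Y=t'\re U(\varphi)$. In it, $\varphi$ satisfies the hypothesis of Proposition \ref{p:decay} on $B_0$, and $t'\ge c|t|r^{s-2}$. In particular, $t'r_0^{2-s}\ge c|t|$. Since $\mathcal G\subset\mathcal F_{B_0}$, Proposition \ref{p:decay} gives the hypothesis of Lemma \ref{l:ibp} with $A=C\prod_l[g_l]$. Neither $C$ nor the required upper bound on $\beta$ depends on $J$.

Summing over the tuples of squares, we obtain
\[
R^0_\nu(\gamma)\le Cr^{9-s}\max_{2\le k\le4}\Big(\sum_Q\big(|\bg\cap Q|/r^2\big)^{1-s/2}\Big)^k .
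\]
By H\"older's inequality over the at most $Cr^{-2}$ squares, the inner sum is at most $Cr^{-2}|\bg\cap S|^{1-s/2}$. Hence $R^0_\nu(\gamma)\le Cr^{1-s}|\bg\cap S|^{2-s}$. By Proposition \ref{p:comp} and Lemma \ref{l:finite}, the expectations of $F_J$ for $V_\beta$ and for $W$ differ by at most $C\beta^22^{-J(1-s)}$. Since $s<1$, this is summable in $J$.\qed

\section{Convergence to white noise}\label{s:noise}

We prove Theorem \ref{t:noise}. Now $a=\lambda(1-\cos\beta)$ and $s=\kappa a$ vary along the sequence, and $s$ tends to a finite limit that is at least $1$. Define
\begin{equation}\label{e:sigma}
\begin{gathered}
c_\delta(u)=\delta^{-2s}\exp\big(-a\,\mu_0(\diam\gamma>\delta,\ \gamma\text{ covers exactly one of }0,u)\big),\\
\sigma^2=\int_{|u|<1}c_\delta(u)\,du.
\end{gathered}
\end{equation}
For $\delta=0$, this formula and the correlation functions below are understood as limits.

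By Lemma \ref{l:loops}(a),(c), we have $c_\delta(u)\asymp(|u|\vee\delta)^{-2s}$. This gives the stated order of $\sigma$, and $\sigma\to\infty$ by Fatou's lemma. As $c_\delta$ stays bounded away from $u=0$, the probability measures $\sigma^{-2}c_\delta(u)\one_{\{|u|<1\}}du$ converge to the point mass at zero. For each $\eps>0$, the Cauchy--Schwarz inequality on $\{|u|<\eps\}$ gives
\[
\int_{|u|<1}(|u|\vee\delta)^{-s}du\le C\eps\sigma+C_\eps ,
\]
so this integral is $o(\sigma)$.

Let $\varphi_1,\dots,\varphi_n\in C_0^\infty(D)$ be real, and let $q_j=\pm1$. Consider $\sigma^{-n}$ times the expectation of the product of the $V^\delta_{\lambda,\beta}(\varphi_j)$, with the $j$th factor conjugated when $q_j=-1$. It is an integral of the correlation function \eqref{e:corr}. Decompose it according to the nearest neighbor graph, as in the proof of Lemma \ref{l:mom}. A two-cycle contributes $O(\sigma^2)$ and every other vertex contributes $o(\sigma)$. So only perfect matchings survive in the limit.

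Fix a matching and write its pairs of points as $(x_l,x_l+u_l)$. Let $H$ be the correlation function divided by $\prod_lc_\delta(u_l)$, multiplied by the indicator that the graph is this matching. By Lemma \ref{l:corr}, $H$ is uniformly bounded. We claim that, for fixed distinct points $x_l\in D$ and $u_l\to0$ along the sequence,
\begin{equation}\label{e:H}
H\longrightarrow\one\{\text{the two charges in every pair are opposite}\}.
\end{equation}
The indicator in $H$ is eventually one. Take $\eps\in(0,1)$ small compared with the distances between the $x_l$ and their distances to $\partial D$. A loop of diameter at most $\eps$ that covers one of the points then lies in $D$ and affects only one pair.

Suppose first that all pairs have opposite charges. A loop contributes to \eqref{e:corr} only if it covers exactly one point of some pair. By Lemma \ref{l:loops}(c), loops of diameter greater than $\eps$ contribute $O(\sum_l(|u_l|/\eps)^\eta)$ to the exponents of both the numerator and the denominator of $H$. For smaller loops, replacing $\mu$ by $\mu_0$ costs $O(\eps^2)$, by Lemma \ref{l:loops}(b). Hence $\limsup|\log H|\le C\eps^2$, and $\eps$ is arbitrary.

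Suppose next that the pair $l$ has equal charges. The loops of diameter in $(\delta,\eps]$ that cover both of its points have measure at least $\kappa\log(\eps/(|u_l|\vee\delta))-C$, by Lemma \ref{l:loops}. This tends to infinity. These loops enter \eqref{e:corr} with weight $\Psi(2)=2a(1+\cos\beta)\ge c$, in addition to the loops used for the upper bound in Lemma \ref{l:corr}. Thus $H\to0$, and \eqref{e:H} is proved.

By bounded convergence, the normalized moment tends to
\[
\sum\ \prod_{\{j,k\}}\int\varphi_j\varphi_k ,
\]
where the sum is over the perfect matchings in which every pair $\{j,k\}$ has $q_j=-q_k$. By Wick's formula, these are the moments of a standard complex white noise. Gaussian laws are determined by their moments, so the theorem follows.\qed

\appendix
\section{Proof of Lemma \ref{l:loops}(b) and (c)}

Let $\wp$ be a Brownian loop of duration one rooted at $0$, and let $\mathsf d$ be its diameter, which has finite moments of all orders.

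Part (b) concerns only the massive measure. Using $1-e^{-x}\le x$ and Brownian scaling, we bound its left hand side by
\[
\bar m^2\int_0^\infty\frac{dt}{2\pi}\,\E\big[|\bar\wp|;\ \sqrt t\,\mathsf d\le R\big]=\frac{\bar m^2R^2}{2\pi}\,\E\frac{|\bar\wp|}{\mathsf d^2}\le\frac{\bar m^2R^2}2 .
\]

For (c), we may take $z=0$ and $h\le L=1$ by invariance. For disks the measure is at most $C\int_{1/2}^\infty(rh+h^2)r^{-3}dr\le Ch$. For Brownian loops it equals
\begin{equation}\label{e:thin}
\int_0^\infty\frac{dt}{2\pi t}\,\E\big[A_{h/\sqrt t};\ \mathsf d\ge t^{-1/2}\big],
\end{equation}
where $A_u$ is the area of the closed $u$-neighborhood of $\partial\bar\wp$.

We first show that $\E A_u\le Cu^{c'}$ for $u\le1$ and some $c'>0$. Let $|x|\ge\sqrt u$. If $x$ belongs to the neighborhood, then $\wp$ hits $\overline{B(x,u)}$, and no part of $\wp$ outside this disk separates it from infinity. By time reversal we may assume, at the cost of a factor $2$, that the hit occurs before time $1/2$. Up to that time, the law of $\wp$ has density at most $2$ with respect to Wiener measure. To reach the disk, a Brownian motion must cross at least $\frac12\log_2(1/u)-C$ dyadic annuli around $x$. By scaling and the strong Markov property, at each of these scales it has a fixed positive probability of making a closed curve around the disk before moving on to the next scale. So the probability that $x$ belongs to the neighborhood is at most $Cu^c$. Splitting the plane at $|x|=\sqrt u$ and $|x|=u^{-c/4}$, we get
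\[
\E A_u\le\pi u+Cu^{c/2}+\pi\E\big[(1+\mathsf d)^2;\ 1+\mathsf d>u^{-c/4}\big]\le Cu^{c'}.
\]

The range $t\ge h$ therefore contributes at most $Ch^{c'/2}$ to \eqref{e:thin}. For $t<h$, on the event $\mathsf d\ge t^{-1/2}$ we have $A_{h/\sqrt t}\le4\pi\mathsf d^2\le4\pi t\,\mathsf d^4$. This range contributes at most $Ch$.\qed

\end{document}
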